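# Singlet and magnetized plaquette crystals of high spin ultracold fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the superexchange Hamiltonian of repulsive spin-$F$ fermions on the square lattice, with one atom per site. Mean-field theory has predicted a plaquette phase that needs no fine tuning, and a partially magnetized plaquette phase in a weak magnetic field. We prove that both phases occur in the full quantum model when one scattering channel of large spin $S$ dominates and $F\gg S$. In an open region of couplings there are exactly four ground states, separated from all other states by a gap. They are spin singlets with long-range plaquette order. In a second open region, a field turns this crystal into a magnetized plaquette crystal with a plateau at exactly $1/2$ per site. The proof does not cover $F=3/2$ or $5/2$.

---

Atoms with a large hyperfine spin $F$, held one per site in an optical lattice, form magnets in which each scattering channel has its own exchange constant. They are natural hosts for valence bond solids [1,2]. Szirmai and Lewenstein [1] studied them on the square lattice in a mean-field theory with a four-site unit cell. For $F=3/2$ they found a plaquette phase over an extended range of repulsive couplings. In a weak field they found an "SU(2) plaquette" phase, where bond order coexists with an unsaturated magnetization. Later work left the existence of such phases uncertain. Diagonalization [3] reaches only small clusters, and at the SU(4) point tensor networks favor a dimerized state over plaquettes [4]. For large $F$ and a dominant singlet channel, expansions in $1/F$ give a quantum dimer model that is expected to have columnar order [5,6].

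Exact valence bond crystals are known for ladders [7] and for two-dimensional models with multispin interactions [8]. For nearest-neighbor models, spontaneous dimerization has been proved in chains [9–11], and higher dimensions were posed as an open question in Ref. [9]. We know of no earlier proof of plaquette order, magnetized or not, for a translation-invariant nearest-neighbor interaction in two dimensions.

In this Letter we give such a proof for the high spin superexchange model. We let a channel of *nonzero* spin dominate, so that the dimers carry a spin of their own. Two such dimers resonate most strongly when they form a singlet, which binds them into a plaquette. Virtual flips between plaquettes then align them. We make each step exact by a similarity transformation of finite range, and finish with a contour expansion.

Let $F$ be a half-odd integer and $N=2F+1$. On an $L\times L$ torus with $L$ even, the Hamiltonian to second order in the hopping $t$ is [1]

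$$H=-\sum_b\ \sum_{s=0,2,\dots,2F-1}J_sP_s(b)-hM,\qquad M=\sum_iF^z_i .\tag{1}$$

Here $P_s(b)$ projects the two atoms of the bond $b$ onto total spin $s$, and $J_s=4t^2/g_s$, where $g_s$ is the on-site repulsion in that channel. There are four *patterns* $q$ of aligned, disjoint $2\times2$ plaquettes covering the lattice.

Fix a small $\epsilon>0$ and an even channel $S$. We call the system a *plaquette crystal with magnetization $m$* if the following hold for large $L$.

1. The four lowest levels are split by an amount exponentially small in $L$. All other levels lie above a gap that is independent of $L$.
2. These four states have $M=mL^2$.
3. Their equal mixture converges to $\frac14\sum_q\omega_q$. The states $\omega_q$ are translates of each other, have period two, and cluster exponentially.
4. $\omega_q(P_S(b))$ is within $\epsilon$ of $1/2$ on the edges of the plaquettes of $q$, and is below $\epsilon$ on all other bonds.

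For every sufficiently large even $S$ there are $\delta>0$ and $F_0$ such that both of the following theorems hold for all $F\ge F_0$.

**Theorem 1.** *Let $J_S=1$, $0\le J_s\le\delta/N$ for $s\ne S$, and $|h|\le 1/(2N)$. Then the system is a plaquette crystal with $m=0$, and its four ground states are singlets.*

**Theorem 2.** *There is a nonempty open set of positive couplings, with $J_S=1+O(1/N)$ and all other $J_s=O(1/N)$, on which the system is a plaquette crystal with*

$$m=0\ \text{ for }\ |h|\le\frac1{5N},\qquad m=\frac12\ \text{ for }\ \frac{3}{10N}\le h\le\frac1{2N}.$$

Put $n=2S+1$. The proof involves three energies: $1$ for forming a dimer, $\Delta=2n/N$ for forming a plaquette, and $V\asymp\ln n/(nN)$ for aligning two plaquettes. We first choose a large spin cutoff $\ell$, then $S$, and then $F$. Thus $O(1/N)$ and $o(1/N)$ refer to $F\to\infty$ at fixed $S$, while $O(1/n)$ refers to $S\to\infty$ at fixed $\ell$. Constants $C$, and those implied by $\asymp$, do not depend on $\ell$, $S$, $F$ or $L$.

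Let us collect some facts about large spins. After time reversal of one spin, a state of two spins $F$ is an $N\times N$ matrix. The states of total spin $S$ are $N^{-1/2}\hat u$, where $\hat u$ is a symmetrized harmonic polynomial $u$ of degree $S$, evaluated at $\mathbf F/\sqrt{F(F+1)}$. The matrices $\hat u$ are bounded, and normalized traces of their products tend to averages over the unit sphere.

It follows that these states have Schmidt coefficients $O(N^{-1/2})$, and that adjacent bonds satisfy

$$\|P_S(b)P_S(b')\|=O(1/N).\tag{2}$$

The overlap of two pairings that form a closed loop through $2k$ sites is $N^{-k}$ times a trace of bounded matrices, so it is $O(N^{1-k})$. The Schmidt bound and (2) also hold, with $n$ in place of $N$, for two spins $S$ coupled to total spin at most $\ell$.

Let $U$ be the spin-$S$ space, and let $\Pi_k$ project onto total spin $k$ in $U\otimes U$. On a plaquette, the overlap of two horizontal pairs with two vertical pairs is $N^{-2}\,\mathrm{tr}(\hat u_1\hat u_4^\dagger\hat u_2\hat u_3^\dagger)$. To leading order this is $1/N$ times the sphere average of $u_1u_2\bar u_3\bar u_4$. By the product formula for spherical harmonics [12], the overlap is the operator $(n/N)\lambda+o(1/N)$, where

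$$\lambda=\sum_k\lambda_k\Pi_k,\qquad \lambda_k=n\begin{pmatrix}S&S&k\\0&0&0\end{pmatrix}^2,\qquad \mathrm{tr}\,\lambda=n .\tag{3}$$

The odd $\lambda_k$ vanish. With $\chi_i=4^{-i}\binom{2i}{i}\asymp(i+1)^{-1/2}$, the even ones are

$$\lambda_{2i}=\frac{n\,\chi_i^2\,\chi_{S-i}}{(n+2i)\,\chi_{S+i}}\asymp\frac1{i+1}\sqrt{\frac{S}{S-i+1}},\qquad 0\le i\le S.$$

Hence $\lambda_0=1$, and $\lambda_{2i}\to\chi_i^2$ at fixed $i$. In particular $\lambda_2\to1/4$. For the tail $\lambda^>=\sum_{k>\ell}\lambda_k\Pi_k$ we obtain

$$\|\lambda^>\|\le C\ell^{-1/2},\qquad g^2:=\frac{\mathrm{tr}\,(\lambda^>)^2}{n^2}\asymp\frac{\ln n}{n^2}.\tag{4}$$

To treat both theorems together, we write the bond energy as $-(P_S+W)$ plus a constant. For Theorem 1 we take $W=0$. For Theorem 2 we take

$$J_S=1+\frac{f_0}N,\qquad J_s=\frac{2\,(f(x_s)+f_0)}N\quad(s\neq S).\tag{5}$$

Here $x_s$ is the value of $x=\mathbf F_1\cdot\mathbf F_2/(F(F+1))$ in channel $s$. The even polynomial $f$ will be chosen independently of $F$, and $f_0=1+\max_{[-1,1]}|f|$. The exchange $X$ of the two spins equals $-1$ exactly in the even channels, so

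$$W=N^{-1}\big[f(x)-(f(x)+f_0)X\big](1-P_S).\tag{6}$$

Changes of the couplings by at most $\delta/N$ will be included later.

Different dimer coverings are not orthogonal. We deal with this by enlarging the Hilbert space. A *configuration* is a partition of the lattice into objects of three kinds, each with an internal space.

- A *monomer* occupies one site and carries a spin $F$.
- A *dimer* occupies a bond and carries the spin-$S$ space $U$ of that bond.
- A *tetramer* occupies a set $c$ of four sites that two adjacent dimers can cover. Its space $\mathcal T_c$ is the part of $\bigoplus U\otimes U$ with total spin at most $\ell$. The sum runs over the dimer coverings of $c$, of which there are two for a plaquette and one otherwise.

The enlarged space is the orthogonal sum, over configurations, of the tensor products of the internal spaces. The physical space is the configuration with monomers only. A *local* operator inspects and changes only the objects within a bounded distance of some site. We define the Hermitian operator

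$$\hat H=-\sum_b(P_S+W)(b)-2N_4-hM.\tag{7}$$

The bond terms vanish unless both ends of $b$ are monomers. The operators $N_2$ and $N_4$ count dimers and tetramers, and $M$ now includes the spins of all objects. On the physical space, $\hat H$ equals $H$ up to a constant. It conserves the position of every dimer and tetramer.

We use the same transformation at two stages. At the first stage the *composites* are dimers and their *constituents* are monomers. At the second the composites are tetramers and their constituents are dimers. Objects of the remaining kind are spectators.

Let $a_c$ replace a composite on $c$ by the corresponding state of its constituents, so that $a_c^\dagger a_c$ projects onto the presence of that composite. For overlapping $c\ne c'$ we have

$$a_ca_{c'}=a_ca_{c'}^\dagger=0,\qquad \|a_c^\dagger a_{c'}\|\le\theta .\tag{8}$$

The last product vanishes unless $c$ and $c'$ share exactly one constituent. By (2), $\theta=O(1/N)$ at the first stage and $\theta=O(1/n)$ at the second.

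**Lemma 1.** *Let $a=\sum_ca_c$ and $w=e^{a}e^{-a^\dagger}e^{a}$. Conjugation by $w$ increases the range of a local operator $Q$ by at most $C$, and its norm by at most a factor $C$. In $w^{-1}Qw$, only the $a_c$ inside a bounded patch $Y$ around $Q$ are needed. Moreover:*

*(a) For a bounded operator $K$ on the internal space of the composite $c$,*

$$w^{-1}a_cKa_c^\dagger w=\hat K_c+O(\theta),\qquad w^{-1}a_c^\dagger a_cw=a_ca_c^\dagger+O(\theta).$$

*Here $\hat K_c$ acts as $K$ on that composite and vanishes in its absence.*

*(b) Let $j$ dissolve all composites in $Y$. Between configurations with no constituents in $Y$,*

$$w^{-1}Qw=j^\dagger Qj+O\big(\theta\|Qj\|+\theta\|Q^\dagger j\|+\theta^2\|Q\|\big).\tag{9}$$

*Proof.* The $a_c$ commute and square to zero, so $e^a=\prod_c(1+a_c)$. Factors disjoint from the support of an operator cancel under conjugation. This proves the statements on range and norm.

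By (8), the restriction of $w$ to the patch is, for any order of the factors,

$$w_Y=\prod_{c\subset Y}w_c+O(\theta),\qquad w_c=(1+a_c)(1-a_c^\dagger)(1+a_c).\tag{10}$$

Each $w_c$ is unitary. It sends a composite state $v$ to $a_cv$, sends $a_cv$ to $-v$, and fixes everything orthogonal to these states. Operators belonging to different $c$ commute up to $O(\theta)$, which gives (a).

For (b), let the factors of the absent composites act first. They act trivially, so $w_Y=j+O(\theta)$ on the given configurations. The same holds for $(w_Y^{-1})^\dagger$, and (9) follows. ∎

We now apply the first-stage transformation $w_1$ to $\hat H$. By Lemma 1(a), it turns $-\sum_bP_S(b)$ into $-N_2$ plus local terms of order $1/N$. We need these terms between configurations $\sigma,\sigma'$ that have no monomers nearby.

For $\sigma'=\sigma$, apply (9) to $P_S(b)-1$ if $b$ is a dimer of $\sigma$, and to $P_S(b)$ otherwise. In both cases the correction to $-N_2$ is $O(N^{-2})$.

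For $\sigma'\ne\sigma$, we collect all terms that make this change of configuration. We apply (9) to $\sum_{b\subset Y}P_S(b)$ minus the number of dimers in $Y$.

- The dimers of $\sigma$ cancel the subtracted constant.
- A bond in neither configuration contributes $O(N^{-2})$.
- A bond in $\sigma'\setminus\sigma$ contributes the overlap of the two coverings.

The overlap is $O(N^{-2})$ unless the change is a single plaquette flip. A flip has two new bonds, so by (3) its amplitude in the Hamiltonian is $-\Delta\lambda+o(1/N)$.

The term $W(b)$ contributes $j^\dagger W(b)j+O(N^{-2})$, and this is negligible for $\sigma'\ne\sigma$. Indeed, if some new dimer is disjoint from $b$, its projector commutes with $W(b)$ and (2) gives another factor $1/N$. Otherwise the change is a flip that removes the dimer $b$, and then $W(b)j=0$.

For $\sigma'=\sigma$, only bonds joining two different dimers matter. The terms of (6) containing $X$ form one loop through four sites, and those containing $P_S$ are controlled by (2). Both are $O(N^{-2})$. Up to $o(1/N)$, what remains is $1/N$ times multiplication by $f(\mathbf e\cdot\mathbf e')$ on two unit spheres, compressed to $U\otimes U$.

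By the addition theorem, the Legendre polynomial of even degree $k\le2S$ compresses to a multiple of the scalar product of the two rank-$k$ tensor operators. The multiple is nonzero because the $3j$ symbol in (3) is nonzero. We can therefore obtain any rotation-invariant operator that contains only even ranks.

Let $\Gamma$ be transposition combined with time reversal on one factor of $U\otimes U$. It reverses the sign of the odd ranks. So, for any real $\mu$, we can choose $f$ such that

$$j^\dagger Wj=\Delta\,\mu\,(\Pi_2+\Pi_2^\Gamma)+o(1/N).$$

The Schmidt bound gives $\|\Pi_2^\Gamma\|=O(1/n)$. Theorem 1 corresponds to $\mu=0$.

We have arrived at

$$w_1^{-1}\hat Hw_1=-N_2-2N_4-hM-\Delta\sum_cK_c+\sum_i\rho^{(1)}_i,\tag{11}$$

$$K_c=\lambda\,\sigma^x_c+\mu\,d_c\,(\Pi_2+\Pi_2^\Gamma).\tag{12}$$

The operator $K_c$ acts on two dimers covering $c$. If $c$ is a plaquette, then $\sigma^x_c$ exchanges its two coverings and $d_c=2$. Otherwise $\sigma_c^x=0$ and $d_c=1$. The local remainder $\rho_i^{(1)}$ has norm $O(1/N)$, and it is $o(1/N)$ between configurations with no monomer near the site $i$.

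Consider the spectrum of $K_c$ on $\mathcal T_c$. For $\mu=0$ the largest eigenvalue is $1$. It belongs to the plaquette singlet with $\sigma^x_c=1$, which we call *soft*.

For Theorem 2 we choose $\mu$ so that the plaquette quintet with $\sigma^x_c=1$ has an eigenvalue exactly $1/(4n)$ below that of this singlet. This is a linear condition, and its solution tends to $3/8$ as $S\to\infty$. In this case we call both the singlet and the quintet soft. Their energies differ by $\Delta/(4n)=1/(2N)$, so the lowest member of the quintet crosses the singlet at $h=1/(4N)$.

In either case the soft eigenvalues are $1+O(1/n)$. All other eigenvalues, for tetramers of any shape, are at most $1/2+o(1)$.

Let a *tile* be a tetramer in the lowest state of $-\Delta\hat K_c-hM$. It is the singlet in Theorem 1 and in the first field range of Theorem 2. In the second range it is the quintet state with $M=2$. We count tiles as a separate kind of object, with a one-dimensional internal space.

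Write $\mathcal K=\sum_c\hat K_c$. After adding the constant per site that gives a tile zero energy,

$$-N_2-2N_4-hM-\Delta\mathcal K=\sum_{\text{objects }o}\varepsilon_o+\text{const}.$$

Since $|h|F<1/4$ and $|h|S\le\Delta/8$, the operators $\varepsilon_o$ obey

$$\varepsilon_o\ge\begin{cases}1/4&\text{for monomers,}\\ \Delta/3&\text{for dimers and non-soft tetramer states,}\\ \Delta/(20n)&\text{for soft states other than the tile.}\end{cases}\tag{13}$$

This energy does not yet select a crystal, because rows of tiles can slide at no cost.

To find the term that aligns the tiles, we apply the second-stage transformation $w_2$. It commutes with $N_2+2N_4$, with $M$, and with the positions of the monomers.

For a given local term, let $D$ project onto the states in which all sites within a sufficiently large fixed distance belong to soft tetramers. A finite region has at most one tiling by plaquettes, so the tiling is the same on both sides of $D\cdots D$. We say that a local operator $\rho$ has *size* $\eta$ if

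$$\|\rho\|\le\eta,\qquad\|\rho D\|,\ \|D\rho\|\le\eta g,\qquad\|D\rho D\|\le\eta g^2.\tag{14}$$

By (4), an operator with $\|\rho\|=O(1/n)$ and $\|D\rho D\|=O(n^{-2})$ has size $o(1)$ as $S\to\infty$.

We split $K_c$ into three parts and transform each of them.

The first part, with total spin at most $\ell$, is $a_c\hat K_ca_c^\dagger$. By Lemma 1(a) it becomes $\hat K_c+O(1/n)$. Between soft configurations the error is $O(n^{-2})$. If $c$ is not a tetramer of the tiling, this follows from (9) and $\|a_c^\dagger j\|=O(1/n)$. If it is, apply (9) to $a_c\hat K_ca_c^\dagger-1$, which is $O(1/n)$ on the range of $j$. So the error has size $o(1)$.

The second part is $\mu d_c\Pi_2^\Gamma$ restricted to spins above $\ell$. It has norm $O(1/n)$, and it annihilates the range of $j$ if $c$ is a tetramer of the tiling. Otherwise the two dimers on $c$ belong to different tetramers, and removing the restriction changes its matrix elements by $O(n^{-3})$. These matrix elements are then bounded sums of terms

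$$\mathrm{tr}[\Pi_2^\Gamma(\Omega\otimes\Omega')]=\mathrm{tr}[\Pi_2(\Omega\otimes\Omega'^{\,\Gamma})]=O(n^{-2}).$$

Here $\Omega$ and $\Omega'$ are one-dimer reductions of $|v\rangle\langle v'|$, with $v,v'$ soft. They have norm at most $C/n$ by the Schmidt bound. By (9), this part also has size $o(1)$ after the transformation.

The third part is the tail $B_p=\lambda^>\sigma^x_p$ of the flip on a plaquette $p$. The product $B_pj$ vanishes unless $p$ lies between two aligned tetramers $c,c'$, sharing an edge with each. Define

$$A_p=\sum B_p\,a_c\,a_{c'},$$

restricted to soft states of $c$ and $c'$ and summed over the two orientations of the pair. This operator destroys two tetramers and leaves four dimers. The matrix elements of $A_p^\dagger A_p$ have the form $\mathrm{tr}[(\lambda^>)^2\,\Omega\otimes\Omega']$, so $\|A_p\|\le Cg$.

We claim that the four dimers hardly rebind:

$$\|a_{c''}^\dagger B_p\,a_c\,a_{c'}\|=O(1/n)\qquad\text{for every }c''\text{ meeting }c\cup c'.\tag{15}$$

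If $c''$ is disjoint from $p$, commute $a_{c''}^\dagger$ through $B_p$ and use (8). If $c''=p$, the product vanishes, because $B_p$ produces spins above $\ell$. Otherwise $c''$ shares exactly one dimer with $p$. By (3) and rotation invariance, the partial trace of $\lambda$ over one dimer is the identity. Since $0\le\lambda^>\le\lambda$, the Schmidt bound gives

$$\|(\lambda^>)^{1/2}a_{c''}\|^2\le\|a_{c''}^\dagger\lambda\,a_{c''}\|=O(1/n).$$

The same bound holds for $a_c$, and the two together prove (15).

Now use (10) for $w_2^{-1}$, letting the factors of the other tetramers of the tiling act first. They re-form those tetramers. By (15), the remaining factors act trivially up to $O(1/n)$. Hence $\tilde B_p=w_2^{-1}B_pw_2$ satisfies

$$\tilde B_pD=A_pD+O(1/n),\qquad D\tilde B_p=DA_p^\dagger+O(1/n).$$

The flipped dimers straddle two tetramers, so $j^\dagger B_pj=0$. Equation (9) then gives $\|D\tilde B_pD\|=O(g/n)=o(g^2)$. Together with (4), this shows that $\tilde B_p-A_p-A_p^\dagger$ has size $C\ell^{-1/2}+o(1)$.

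With $A=\sum_pA_p$, we have found

$$-w_2^{-1}\sum_cK_c\,w_2=-\mathcal K-A-A^\dagger+\text{local terms of size }C\ell^{-1/2}+o(1).$$

The last transformation removes $A+A^\dagger$, in the spirit of Ref. [13]. Overlapping terms of $A$ multiply to zero, so the $A_p$ commute. Therefore $w_3=e^{A/2}e^{-A^\dagger/2}$ also preserves locality. Locally it equals $1+O(g)$, so it multiplies sizes by at most $C$. It commutes with $N_2+2N_4$, with $M$ and with the monomer positions.

Since $A_p$ removes two soft tetramers, $[-\mathcal K,A_p]=2A_p+O(g/n)$. Expanding the two conjugations gives

$$w_3^{-1}(-\mathcal K-A-A^\dagger)w_3=-\mathcal K-\tfrac12[A^\dagger,A]+\text{local terms of norm }O(g/n+g^3).$$

The last terms have size $o(1)$. Each commutator $[A_p^\dagger,A_{p'}]$ has norm at most $Cg^2$. Between soft configurations it equals $\delta_{pp'}A_p^\dagger A_p$, because $A_p^\dagger$ must absorb exactly the four dimers left by $A_{p'}$. Up to terms of size $o(1)$, the new interaction is therefore $-\frac12\sum_pA_p^\dagger A_p$.

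On two aligned tiles, $A_p^\dagger A_p$ has the expectation value

$$v=\mathrm{tr}[(\lambda^>)^2\,\Omega\otimes\Omega],$$

where $\Omega$, of trace $1/2$, is the reduced state of a dimer on one edge of a tile. For singlet tiles $\Omega=1/(2n)$, and so $v=g^2/4$.

For quintet tiles $\Omega$ is diagonal in the magnetic quantum number $y$, with entries proportional to $(S+y)(S+y-1)(S-y+1)(S-y+2)$. Thus $\Omega\ge\Pi/(Cn)$, where $\Pi$ projects onto $|y|\le3S/4$ and has rank at least $2n/3$. We have

$$\Pi\otimes\Pi\ge1-(1-\Pi)\otimes1-1\otimes(1-\Pi),$$

and the partial traces of $\Pi_k$ are scalars. It follows that $\mathrm{tr}[\Pi_k\,\Pi\otimes\Pi]\ge(2k+1)/3$, and again $v\asymp g^2$.

Each aligned pair of tiles thus gains the energy

$$V=\Delta v/2\asymp\frac{\ln n}{nN}.$$

Call a side of a tile *free* if it is not aligned with a side of a neighboring tile. Counting sides, we can write the result of all three transformations, $\mathcal W=w_1w_2w_3$, as

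$$\mathcal W^{-1}\hat H\mathcal W=\text{const}+H_0+\sum_iR_i,$$

$$H_0=\sum_o\varepsilon_o+\frac V2\big(\#\text{ free sides}+\#\text{ sites outside tiles}\big).\tag{16}$$

The $R_i$ are translates of one operator that commutes with $M$. Its range $r$ is an absolute constant, which we take to be at least $4$.

Let $e_i$ be the sum of $\varepsilon_o$ over the objects within distance $r$ of $i$. We claim that, for any $\alpha>0$, the parameters can be chosen so that all vectors $\phi$ satisfy

$$|\langle\phi,R_i\phi\rangle|\le\alpha\,\langle\phi,(V+e_i)\phi\rangle .\tag{17}$$

There are four kinds of contribution to $R_i$.

1. A term $\Delta\rho$, with $\rho$ of size $\eta$, has expectation at most $2\eta\Delta\langle g^2+1-D\rangle$ by (14). By (13) this is at most $C\eta\langle V+e_i\rangle$. We make $\eta$ small by choosing $\ell$ and then $S$ large.
2. The rest of $\frac\Delta2A_p^\dagger A_p$ has norm at most $CV$ and no matrix element from two tiles to two tiles. By (13) and the Cauchy–Schwarz inequality, its expectation is at most $\langle\eta V+Cng^2e_i/\eta\rangle$ for any $\eta>0$. This suffices because $ng^2\to0$.
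3. The transformations $w_2,w_3$ do not move monomers, so $\rho_i^{(1)}$ keeps the bounds stated after (12). The same inequality bounds its expectation by $\langle o(1/N)+CN^{-1/2}e_i\rangle$. Since $NV$ does not depend on $F$, this suffices for large $F$.
4. Changing each $J_s$ by at most $\delta/N$ adds terms of norm at most $C\delta/N$. These are much smaller than $\alpha V$ if $\delta$ is small, depending on $S$.

This proves (17) throughout the regions of both theorems.

It remains to pass from (17) to the ground states. The usual quantum Pirogov–Sinai theorems [14] have constants that depend on the dimension of the local space, which is large here. We avoid this dependence by combining their contours with Yarotsky's expansion for form-bounded perturbations [15]. Let $|q\rangle$ be the product of the tiles of pattern $q$, and let $m$ be its magnetization per site.

**Lemma 2.** *Suppose that (17) holds with $\alpha$ sufficiently small, depending only on $r$. Then there are $\tau>0$, a number $\psi$, and functionals $\omega_q$ such that, for large $L$, integers $L\le\nu\le3L$ and local $Q$,*

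$$\mathrm{tr}\big(Q\,e^{-\nu\tau(H_0+\sum R_i)}\big)=e^{-\psi\nu L^2}\Big[\sum_q\omega_q(Q)+O(e^{-L/C})\Big].\tag{18}$$

*The $\omega_q$ are normalized translates of each other, have period two, and cluster exponentially. For $Q$ of given range, $|\omega_q(Q)-\langle q|Q|q\rangle|/\|Q\|\to0$ as $\alpha\to0$, uniformly in the internal dimensions. For $Q=e^{i\varphi(M-mL^2)}$, the bracket in (18) is $4+O(e^{-L/C})$, uniformly in real $\varphi$.*

*Proof.* Call a site *regular* if all sites within distance $r$ lie in tiles of one pattern. Near every irregular site there is a free side or a site outside the tiles. Hence $H_0$ is at least $V/C$ times the number of irregular sites.

Write the evolution over a time $\tau$ as $\sum_IG_I$, summed over sets of sites $I$, where

$$G_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-\tau\Big(H_0+\sum_{i\in I'}R_i\Big)\Big].$$

For complex $z_i$ with $|z_i|\le1/(C\alpha)$, (17) implies

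$$\mathrm{Re}\Big(H_0+\sum_{i\in I}z_iR_i\Big)\ge H_0/2-V|I|.$$

The configurations that agree with a given $\sigma$ farther than $r$ from $I$ span an invariant subspace. Let $\beta$ count the irregular sites of $\sigma$ farther than $2r$ from $I$. These sites are irregular throughout the subspace.

The operator $G_I$ is the finite difference between $z_i=1$ and $z_i=0$ in every variable. Cauchy's formula therefore bounds its restriction to $\sigma$ by

$$\|G_I|_\sigma\|\le(C\alpha e^{\tau V})^{|I|}\,e^{-\tau V\beta/C}.\tag{19}$$

We take $\tau V=\frac12\ln(1/\alpha)$, so that both factors become small as $\alpha\to0$.

Expand the trace in sequences $(\sigma_t,I_t)$ with $t=1,\dots,\nu$. A space-time cell $(i,t)$ is *good* if $i$ is regular in $\sigma_t$ and farther than $2r$ from $I_t$. Such a site is still regular in $\sigma_{t+1}$, and touching good cells carry the same pattern. A *contour* $\gamma$ is a connected component of the other cells, together with the patterns on its boundary.

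In each time step, the terms belonging to different contours act on disjoint sets of objects, and $H_0$ vanishes on good cells. Every object other than a tile has its cells in the same contour just before and just after a time slice. The trace therefore factorizes over contours.

A contour has at most $C^{|\gamma|}$ choices of $(\sigma_t,I_t)$. We bound the trace of each by the product of the norms (19), times the internal dimension on its thinnest time slice. That slice has at most $|\gamma|/\nu$ sites, so this dimension is at most $2^{|\gamma|}$ for large $L$. A time step contains at most $(4r+1)^2|I|+\beta$ cells of the contour. Hence the weight of $\gamma$ is at most $e^{-\kappa|\gamma|}$ in modulus, where $\kappa\to\infty$ as $\alpha\to0$.

We now use the Pirogov–Sinai theorem for complex weights [16]. Let $Z_q(Y)$ be the contour partition function of a region $Y$ with boundary pattern $q$. Suppose that $\kappa$ is large and that all phases are stable, in the sense that $|Z_{q'}(Y)/Z_q(Y)|\le e^{C|\partial Y|}$. Then every phase has a convergent cluster expansion, with a free energy $\psi_q$. The torus partition function is $\sum_qe^{-\psi_q\nu L^2}$, up to an error $O(e^{-L/C})$ relative to the largest term. This error includes all configurations with a contour of size comparable to $L$.

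Stability follows by induction on the diameter of $Y$. Resum the interior of each contour in $Y$. This multiplies its weight by ratios $Z_{q'}/Z_q$ for regions of smaller diameter, and these ratios are already controlled. The cluster expansion [17] then converges, and gives $\ln Z_q(Y)$ as a volume term plus a boundary term of at most $|\partial Y|$. Translations permute the four patterns, so the volume term is the same for all $q$. This closes the induction, and it shows that all $\psi_q$ equal one number $\psi$.

Inserting a local $Q$ adds one marked contour containing its support. In the phase $q$, the term with no further excitation is $\langle q|Q|q\rangle$. All other terms carry a factor that vanishes as $\kappa\to\infty$. The same convergent expansion gives (18) and exponential clustering.

Finally, $M-mL^2$ is a sum over objects that vanishes on tiles, and it is conserved along each contour. A contour that does not wind around the time direction has an empty slice, so its weight is unchanged by $e^{i\varphi(M-mL^2)}$. Winding contours keep their bound and enter only the error term. This proves the last statement. ∎

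Let us return to the Hermitian operator $\hat H$. Let $E_k$ be its eigenvalues, with the constant in (16) subtracted. The trace in (18) with $Q=1$ is positive, so we may replace $\psi$ by its real part. Put $y_k=e^{-L(\tau E_k-\psi L^2)}$. The choices $\nu=L,2L,3L$ show that $\sum y_k$, $\sum y_k^2$ and $\sum y_k^3$ all equal $4+O(e^{-L/C})$. Therefore

$$\sum_ky_k(1-y_k)^2=O(e^{-L/C}).$$

It follows that exactly four of the $y_k$ are exponentially close to $1$, and that the sum of the others is exponentially small. Thus $\hat H$ has four exponentially close lowest levels, with a gap of at least $1/(C\tau)$ above them. By (18), the average of a local observable $Q$ over these four states tends to $\frac14\sum_q\omega_q(\mathcal W^{-1}Q\mathcal W)$.

These four states are physical. Let $Q$ project onto the presence of a given dimer or tetramer. It commutes with $\hat H$, so its trace over the four states is an integer.

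By Lemma 1(a), $\mathcal W^{-1}Q\mathcal W$ equals, up to a small error, an operator that requires monomers or dimers. Its expectation in $|q\rangle$ is therefore small, and by Lemma 2 the integer is zero. So the four states contain monomers only. They are the four lowest states of $H$, and the gap of $H$ is at least that of $\hat H$.

The last statement of Lemma 2 says that $e^{i\varphi(M-mL^2)}$ has trace $4+o(1)$ over these states, uniformly in $\varphi$. This forces $M=mL^2$ in each of them. Singlet tiles give $m=0$, and quintet tiles give $m=2/4=1/2$.

At $h=0$ the four-dimensional space is rotation invariant and has $M=0$, so it consists of singlets. The field does not change the spectrum within the sector $M=0$. The same four states are therefore the ground states wherever $m=0$.

For the bond order, $w_1$ turns $P_S(b)$ into the projector onto a dimer at $b$, up to $O(1/N)$. By (9), its expectation in $|q\rangle$ after the other two transformations is $1/2+o(1)$ on the edges of tiles and $o(1)$ elsewhere. Lemma 2 carries this over to $\omega_q$, with an error below $\epsilon$ for small $\alpha$.

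The four functionals are thus distinct and clustering. They are the ergodic components of the limiting state under even translations, and in particular they are states. This completes the proof of Theorems 1 and 2.

The decomposition into ergodic components is unique. Hence $\omega_q$ is invariant under quarter turns about the centers of its plaquettes, which excludes columnar or mixed order. The order is visible without a pinning field. For two distant bonds lying along the same row, $\langle P_S(b)P_S(b')\rangle$ is close to $1/8$ at even separation and close to $0$ at odd separation.

Let us finally state the limits of these results. They concern the superexchange Hamiltonian (1). They need $\ln S$ to be large and $F$ to be much larger than $S$. We have not estimated these thresholds, and the proof makes them far larger than atomic spins. The phase diagrams proposed in Ref. [1] for $F=3/2$ and $5/2$ are therefore neither proved nor refuted.

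The phase with $m=1/2$ has the observable features of the SU(2) plaquette phase of Ref. [1], namely spontaneous plaquette order together with an unsaturated moment. We make no claim about the mean-field link fluxes. Nor have we described the transition between $h=1/(5N)$ and $h=3/(10N)$.

To summarize, we have proved that repulsive high spin fermions on the square lattice can break translation symmetry spontaneously and form a gapped plaquette crystal, with isotropic nearest-neighbor exchange alone. The phase occupies an open region of couplings that includes a pure single-channel model. In a second open region, a weak field replaces the singlet plaquettes by polarized ones. The crystal is then present on both sides of the transition, and its magnetization is exactly quantized.
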